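\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\AQ}{\mathcal A_Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\llbracket}{\mathopen{[\![}}
\newcommand{\rrbracket}{\mathclose{]\!]}}
\allowdisplaybreaks[1]

\title{A Direct Proof of $C^{1,\alpha}$ Regularity for $W^{2,2}$ $Q$-Valued Maps with Small Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

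\begin{abstract}
A theorem of Luchese states that a map $u\in W^{2,2}(B_1^n,\AQ(\R^k))$ with $|\Delta u|\leq\delta_*|D^2u|$ is locally $C^{1,\alpha}$ if $\delta_*$ is small. We give an elementary proof for all $n\geq2$ and $k,Q\geq1$, with effective constants that do not depend on $k$.

The new ingredient is an explicit vector field on the target which vanishes at $Q$ prescribed points and is uniformly coercive on trace-free Hessians. With this field, energy decay follows from two integrations by parts and the Poincar\'e inequality. No compactness argument, matrix-valued measure or Dirichlet minimizer is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Dirichlet-minimizing $Q$-valued maps are H\"older continuous, by a theorem of Almgren \cite{Alm00,DLS11}, but they need not be differentiable at branch points.
Luchese \cite[Theorem~3]{Luc26b} recently showed that a pointwise inequality between second derivatives forces differentiability, with no variational hypothesis.
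For $n\geq2$ and $k,Q\geq1$ there are $\delta_*>0$, $\alpha\in(0,1)$ and $C<\infty$ such that, if
\[
u\in W^{2,2}\bigl(B_1^n,\AQ(\R^k)\bigr)
\qquad\text{and}\qquad
|\Delta u|\leq\delta_*|D^2u|\quad\text{a.e.},
\]
then $u\in C^{1,\alpha}_{\mathrm{loc}}$ and
\[
\|u\|_{C^{1,\alpha}(B_{1/2}^n)}\leq C\|u\|_{W^{2,2}(B_1^n)}.
\]
The purpose of this paper is to give a short and direct proof of this result, stated below as Theorem~\ref{thm:main}.
The proof also yields the lower bound $c(n)\exp(-12n^{Q-1})$ for both $\delta_*$ and $\alpha$.

The central point is the decay of the scaled energy $\cD(r)=r^{2-n}\int_{B_r}|DG|^2$ of $G=Du$.
In \cite{Luc26b} this is proved by contradiction.
The energy is pushed forward to a matrix-valued measure on the target, whose divergence is nearly atomic when decay fails.
A rigidity lemma shows that such measures tend locally to zero, and a further argument prevents their mass from escaping to infinity.
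The rigidity lemma requires a classification of weak limits, a monotonicity formula from \cite{Luc26a}, and an induction with a blow-up at colliding atoms.

A second approach is due to Stanbury \cite{Sta26}.
He uses a null Lagrangian to show that the differential of a stationary $W^{2,2}$ map is Dirichlet-minimizing, and he treats stationary graphs of small slope by comparison.
In these settings he obtains exponents independent of $k$, which are optimal when $n=2$ or $Q=2$.
On this route the decay comes from Almgren's regularity theory.
For $n\geq3$ that theory rests on the existence of minimizers, a maximum principle, a decomposition theorem and an interpolation lemma; see \cite[Sections~2.3, 3.2 and~3.3]{DLS11}.
More recently, Lee \cite{Lee26} proved by a delicate blow-up analysis that all Dirichlet-stationary maps are H\"older continuous for $n\geq3$.
By \cite[Theorem~3.11]{Luc26a}, this applies to $G$ when $u$ itself is stationary.

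Our argument uses none of these results.
It consists of the two inequalities
\[
2\cR\leq\cD(1)-\cD(1/2),
\qquad
\cD(1/2)\leq C\sqrt{\cD(1)\,\cR},
\qquad\text{where }\cR=\int_{B_1\setminus B_{1/2}}|\partial_rG|^2,
\]
which hold up to errors of order $\delta_*\cD(1)$ and give decay at once.
The first is the usual monotonicity formula.
For single-valued maps, the second is Caccioppoli's inequality, obtained by testing with $G-p$, where $p$ is the mean of $G$.
For $Q$-valued maps the mean consists of $Q$ points, and one needs a substitute for the field $y\mapsto y-p$ that vanishes at all of them.
No strictly monotone field can have two zeros.
However, positivity is needed only on trace-free Hessians, and these stay away from rank one.
Lemma~\ref{lem:field} exploits this to add zeros one at a time, by a formula.

Several ingredients come from earlier work.
The variation identities for $G$, the aperture bound for trace-free Hessians, and the idea of combining them with the Poincar\'e inequality are Luchese's \cite{Luc26a,Luc26b}.
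We include short proofs of the identities and of the bound.
The building block of Lemma~\ref{lem:field} is a smoothing of $z/|z|^{n/(n-1)}$.
This field lies behind both the subharmonicity theorem of Stein and Weiss \cite{SW60} and the target monotonicity formula in \cite{Luc26a}.
The two inequalities are combined by Widman's hole-filling device \cite{Wid71}.
What is new is Lemma~\ref{lem:field}, which replaces the rigidity lemma and all the limiting arguments around it.

\section{Regularity of maps with small Laplacian}

For linear maps between Euclidean spaces we put $A:B=\tr(A^*B)$ and $|A|^2=A:A$, and $\|A\|$ is the operator norm.
Balls $B_r=B_r^n$ are centred at the origin unless a centre is shown.
The optimal matching distance on $\AQ(\R^m)$ is denoted by $\cG$.

\subsection{Vector fields with prescribed zeros}

Fix $n\geq2$ and define $L_1:=1$ and $L_{q+1}:=2(12L_q)^n$.
Since $288L_{q+1}\leq(288L_q)^n$, we have
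\begin{equation}\label{eq:L}
L_q\leq288^{\,n^{q-1}}\leq\exp(6n^{q-1}).
\end{equation}

\begin{lemma}[A coercive field with $q$ prescribed zeros]\label{lem:field}
For every set $Z\subset\R^m$ of $q\geq1$ points there is a smooth map $\Phi:\R^m\to\R^m$ such that $\Phi=0$ on $Z$, $\|D\Phi\|\leq L_q$, and
\begin{equation}\label{eq:coercive}
(D\Phi(y)A):A\geq|A|^2
\end{equation}
for all $y\in\R^m$ and all $A\in\R^{m\times n}$ obeying the aperture bound
\begin{equation}\label{eq:aperture}
\|A\|^2\leq\frac{n-1}{n}|A|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $s:=n/(n-1)\in(1,2]$ and
\[
V(z):=\Bigl(\frac{2}{1+|z|^2}\Bigr)^{s/2}z,
\qquad\text{so that}\qquad
DV(z)=\Bigl(\frac{2}{1+|z|^2}\Bigr)^{s/2}\Bigl(I-s\,\frac{z\otimes z}{1+|z|^2}\Bigr).
\]
Then $V$ fixes unit vectors, $|V(z)|\leq2|z|^{-1/(n-1)}$ and $\|DV\|\leq2$.
Moreover $(DV(z)A):A\geq0$ under \eqref{eq:aperture}, because $s|A^*z|^2\leq|A|^2|z|^2$.

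If $Z=\{p\}$, take $\Phi(y)=y-p$.
Suppose the lemma holds for $q$, and let $Z=Z_0\cup\{p\}$ have $q+1$ points.
The conditions on $D\Phi$ are invariant under $\Phi\mapsto d^{-1}\Phi(p+d\,\cdot)$ for $d>0$, so we may assume that $p=0$ and $\operatorname{dist}(0,Z_0)=1$.
Let $\Phi_0$ be a field for $Z_0$.
Then $\Phi_0(0)=te$ with $|e|=1$ and $0\leq t\leq L_q$.
Choose $\chi\in C_c^\infty(B_1^m;[0,1])$ with $\chi=1$ on $B_{1/2}^m$ and $|D\chi|\leq3$, and set
\[
\Phi(y):=2\Phi_0(y)+2t\,\chi(y)\,V(\lambda y-e),
\qquad \lambda:=4(12L_q)^{n-1}.
\]
This field vanishes on $Z_0$, and also at $0$ since $V(-e)=-e$.
Its derivative is given by
\[
\tfrac12D\Phi=D\Phi_0+t\lambda\chi\,DV(\lambda y-e)+t\,V(\lambda y-e)\otimes D\chi.
\]
Where $D\chi\neq0$ we have $|\lambda y-e|\geq\lambda/4$, so the last term has norm at most $6L_q(\lambda/4)^{-1/(n-1)}=\frac12$.
Under \eqref{eq:aperture}, the three terms therefore contribute at least $|A|^2$, $0$ and $-\frac12|A|^2$ to $\frac12(D\Phi\,A):A$, which gives \eqref{eq:coercive}.
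Finally, $\|D\Phi\|\leq2L_q+4\lambda L_q+1\leq6\lambda L_q=L_{q+1}$.
\end{proof}

\subsection{The regularity theorem}

A map $w$ belongs to $W^{1,2}(B_1,\AQ(\R^m))$ if $\xi\circ w\in W^{1,2}$, where $\xi$ is Almgren's bi-Lipschitz embedding into a Euclidean space.
We use four standard facts about an arbitrary such map.

\begin{itemize}
\item[(F1)] \emph{Sheets.}
One can write $w=\sum_\ell\llbracket w^\ell\rrbracket$ with $w^\ell$ measurable.
For any such labelling, almost all of $B_1$ is covered by countably many measurable sets on which every $w^\ell$ is Lipschitz; see \cite[Section~2.2]{DLS11} and \cite[Lemma~1.1]{DLS15}.
Thus the sheets have approximate derivatives $Dw^\ell$ a.e., and $|Dw|^2:=\sum_\ell|Dw^\ell|^2$ is integrable.
Approximate derivatives obey the product and chain rules, and they agree a.e.\ on any set where the functions agree.

\item[(F2)] \emph{Composition.}
If a real function $\psi$ satisfies $|\psi(x)-\psi(y)|\leq M\bigl(|x-y|+\cG(w(x),w(y))\bigr)$ on a ball, then it is a Lipschitz function of $(x,\xi\circ w)$ and so lies in $W^{1,2}$ there.
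Its weak and approximate gradients coincide.
For example, $\cG(w,T)\in W^{1,2}$ and $|D\cG(w,T)|\leq|Dw|$ for each $T\in\AQ(\R^m)$.

\item[(F3)] \emph{Poincar\'e inequality.}
There is $P\in\AQ(\R^m)$ with $\int_{B_1}\cG(w,P)^2\leq C(n)\int_{B_1}|Dw|^2$.

\item[(F4)] \emph{Morrey's lemma.}
Let $\alpha,\rho\in(0,1)$.
If $\int_{B_r(x)}|Dw|^2\leq M^2r^{n-2+2\alpha}$ for all $x\in B_\rho$ and $r\leq(1-\rho)/2$, then $w$ has a representative with $[w]_{C^{0,\alpha}(B_\rho)}\leq C(n,\alpha,\rho)M$.
\end{itemize}

The last two facts are also in \cite[Section~2.2]{DLS11}.
To see that their constants do not depend on $m$ or $Q$, apply the scalar estimates \cite[Lemmas~7.12 and~7.16, Theorem~7.19]{GT01} to $\cG(w,T)$ and take the supremum over a countable dense set of $T$.
This gives (F4) directly.
It also gives $\cG(w(x),w(y))\leq C(n)(J(x)+J(y))$ for $x,y$ outside a null set, where $J(x):=\int_{B_1}|x-z|^{1-n}|Dw(z)|\,dz$ satisfies $\|J\|_{L^2(B_1)}\leq C(n)\|Dw\|_{L^2(B_1)}$.
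Then (F3) holds with $P=w(y)$, for any such $y$ at which $J^2$ does not exceed its mean.

We take the higher-order spaces from \cite[Definitions~2.1 and~2.8]{Luc26a}.
Let $E:=(\R^k)^n$.
A map $u\in W^{1,2}(B_1,\AQ(\R^k))$ is in $W^{2,2}$ if its jet $j_1u:=\sum_\ell\llbracket(u^\ell,Du^\ell)\rrbracket$ is in $W^{1,2}(B_1,\AQ(\R^k\times E))$.
In that case $G:=Du=\sum_\ell\llbracket Du^\ell\rrbracket$ is in $W^{1,2}(B_1,\AQ(E))$, and we write
\[
H^\ell_{ij}:=D_jG_i^\ell,\qquad
\Delta u^\ell:=\sum_iH^\ell_{ii},\qquad
N^\ell_{ij}:=H^\ell_{ij}-\delta_{ij}\Delta u^\ell.
\]
The matrices $H^\ell=DG^\ell$ and $N^\ell$ have entries in $\R^k$ and act as linear maps $\R^n\to E$.
We put $|D^2u|^2:=\sum_\ell|H^\ell|^2$, $|\Delta u|^2:=\sum_\ell|\Delta u^\ell|^2$ and $\|u\|_{W^{2,2}}^2:=\int(|u|^2+|Du|^2+|D^2u|^2)$.
The map $u$ is $C^1$ if $j_1u$ is continuous and
\begin{equation}\label{eq:taylor}
\cG\Bigl(u(x),\sum_\ell\llbracket u^\ell(x_0)+G^\ell(x_0)(x-x_0)\rrbracket\Bigr)=o(|x-x_0|)
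\qquad\text{at every point }x_0.
\end{equation}
It is $C^{1,\alpha}$ if in addition $Du\in C^{0,\alpha}$, and $\|u\|_{C^{1,\alpha}}:=\sup|u|+\sup|Du|+[Du]_{C^{0,\alpha}}$.

\medskip
The next lemma says that Jacobians keep their divergence structure after summation over the sheets.
Formulas of this kind appear in \cite{DLS15}, \cite{Sou25} and \cite[Lemma~3.9]{Luc26a}.
We reduce it to the single-valued case by sorting the sheets.
Sorted coordinates and their gaps are also used, for another purpose, in \cite[Section~2]{Lee26}.

\begin{lemma}[Stokes formula]\label{lem:stokes}
Let $w\in W^{1,2}(B_1,\AQ(\R^m))$, let $f\in C^1(\R^m)$ have bounded gradient, and let $g$ be a coordinate function on $\R^m$.
Put $f^\ell:=f(w^\ell)$ and $g^\ell:=g(w^\ell)$.
Then, for all $i,j$, in the sense of distributions,
\begin{equation}\label{eq:stokes}
\sum_\ell\bigl(D_if^\ell D_jg^\ell-D_jf^\ell D_ig^\ell\bigr)
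=D_i\Bigl(\sum_\ell f^\ell D_jg^\ell\Bigr)-D_j\Bigl(\sum_\ell f^\ell D_ig^\ell\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\{a,b\}:=D_ia\,D_jb-D_ja\,D_ib$, and recall that $\int\{a,b\}=0$ for single-valued $a\in W_0^{1,2}$ and $b\in W^{1,2}$.
We must show that $\int\sum_\ell\{\varphi f^\ell,g^\ell\}=0$ for $\varphi\in C_c^\infty(B_1)$.
Approximating $f$ by $M\arctan(f/M)$ and using dominated convergence, we may assume that $f$ is bounded.
Label the sheets so that $g^1\leq\dots\leq g^Q$, and set
\[
h_1:=g^1,\qquad h_\kappa:=g^\kappa-g^{\kappa-1}\quad(\kappa\geq2),\qquad F_\kappa:=\sum_{\ell\geq\kappa}f^\ell.
\]
Summation by parts gives $\sum_\ell\{\varphi f^\ell,g^\ell\}=\sum_\kappa\{\varphi F_\kappa,h_\kappa\}$, and each term is integrable.
By (F2), $F_1$ and all the $h_\kappa$ are in $W^{1,2}$, so the term $\kappa=1$ has integral zero.

For $\kappa\geq2$ and $\varepsilon>0$, the function $\widetilde F:=F_\kappa\min\{h_\kappa/\varepsilon,1\}$ also satisfies the hypothesis of (F2).
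Indeed, let $d:=\cG(w(x),w(y))$.
If $h_\kappa\leq2d$ at both $x$ and $y$, then $|\widetilde F|\leq2Q\sup|f|\,d/\varepsilon$ at both points.
Otherwise an optimal matching, which moves no value by more than $d$, pairs the sheets $\ell\geq\kappa$ at $x$ with the sheets $\ell\geq\kappa$ at $y$.
In that case each of the two bounded factors of $\widetilde F$ changes by at most a constant times $d$.
Hence $\widetilde F\in W^{1,2}$, and
\[
0=\int\bigl\{\varphi\widetilde F,\max(h_\kappa,\varepsilon)\bigr\}
=\int_{\{h_\kappa>\varepsilon\}}\{\varphi F_\kappa,h_\kappa\}.
\]
Let $\varepsilon\downarrow0$ and note that $Dh_\kappa=0$ a.e.\ on $\{h_\kappa=0\}$.
\end{proof}

The following identities are the forms we need of \cite[Lemma~3.10]{Luc26a} and \cite[Lemma~2]{Luc26b}.
We obtain the last one by the classical contraction of the second Bianchi identity.

\begin{lemma}[Two divergence identities]\label{lem:identities}
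Let $u\in W^{2,2}(B_1,\AQ(\R^k))$.
Then $H^\ell_{ij}=H^\ell_{ji}$ a.e.
If $\Phi\in C^1(E;E)$ has bounded derivative and $S:=\sum_\ell(H^\ell)^*N^\ell$, then, in the sense of distributions,
\begin{gather}
\dv\sum_\ell(N^\ell)^*\Phi(G^\ell)=\sum_\ell\bigl(D\Phi(G^\ell)H^\ell\bigr):N^\ell,\label{eq:outer}\\
2\dv S=D(\tr S).\label{eq:inner}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{eq:stokes} to $w=j_1u$, with $f\in C_c^1$ and with $g^\ell$ a component of $u^\ell$.
Now $D_jg^\ell$ is itself a coordinate of $w^\ell$, so by (F2) the two sums on the right are in $W^{1,2}$ and can be differentiated by the product rule.
What remains is
\[
\sum_\ell f(w^\ell)\,(H^\ell_{ij}-H^\ell_{ji})=0\qquad\text{a.e.}
\]
Let $f$ run through bump functions of all balls with rational centre and radius.
At almost every $x$, each value of $w(x)$ is isolated by one of them, and the sheets taking that value have the same derivative by (F1).
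This proves the symmetry.

For \eqref{eq:outer}, apply \eqref{eq:stokes} to $w=G$, with $f^\ell$ and $g^\ell$ corresponding components of $\Phi_i(G^\ell)\in\R^k$ and $G_j^\ell\in\R^k$.
Sum over the components and over $i,j$.
By symmetry, the left side becomes $-\sum_{\ell,i,j}D_j[\Phi_i(G^\ell)]\cdot N^\ell_{ij}$ and the right side becomes $-\sum_jD_j\bigl(\sum_{\ell,i}\Phi_i(G^\ell)\cdot N^\ell_{ij}\bigr)$.

For \eqref{eq:inner}, set $R_{ijab}:=\sum_\ell(H^\ell_{ai}\cdot H^\ell_{bj}-H^\ell_{aj}\cdot H^\ell_{bi})$.
For fixed $a,b$, formula \eqref{eq:stokes} gives $R_{ijab}=D_i\beta_j-D_j\beta_i$ with $\beta_j:=\sum_\ell G^\ell_a\cdot H^\ell_{bj}$.
Therefore
\[
D_cR_{ijab}+D_iR_{jcab}+D_jR_{ciab}=0.
\]
Take $a=i$, $b=j$ and sum over $i,j$.
Since $\sum_{i,j}R_{ijij}=-\tr S$, $\sum_jR_{jcij}=S_{ic}$ and $\sum_iR_{ciij}=S_{jc}$, the result is \eqref{eq:inner}.
\end{proof}

\begin{theorem}[$C^{1,\alpha}$ regularity with effective constants]\label{thm:main}
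For $n\geq2$ and $Q\geq1$ there are $\delta_*,\alpha\in(0,1)$ and $C<\infty$, depending only on $n$ and $Q$, such that the following holds for all $k\geq1$.
If $u\in W^{2,2}(B_1,\AQ(\R^k))$ and $|\Delta u|\leq\delta_*|D^2u|$ a.e., then $u$ agrees a.e.\ with a map in $C^{1,\alpha}_{\mathrm{loc}}(B_1)$, and
\begin{equation}\label{eq:main}
[Du]_{C^{0,\alpha}(B_{1/2})}\leq C\|D^2u\|_{L^2(B_1)},
\qquad
\|u\|_{C^{1,\alpha}(B_{1/2})}\leq C\|u\|_{W^{2,2}(B_1)}.
\end{equation}
One can take $\delta_*,\alpha\geq c(n)\exp(-12n^{Q-1})$, with $c(n)>0$.
\end{theorem}

\begin{proof}
Suppose that $|\Delta u|\leq\delta|D^2u|$ with $\delta\leq1$.
In Steps 1--3, $C$ depends only on $n$.
Put $U:=B_1\setminus B_{1/2}$, $\nu:=x/|x|$, and
\[
\cD(r):=r^{2-n}\int_{B_r}|D^2u|^2,\qquad
\cR:=\int_U\sum_\ell|H^\ell\nu|^2,\qquad
\eta(x):=\int_{\max\{|x|,1/2\}}^1t^{1-n}\,dt.
\]
The function $\eta$ is nonnegative and Lipschitz on $B_1$, vanishes on $\partial B_1$, and is at least $1/2$ on $B_{1/2}$.
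Its gradient is $D\eta=-|x|^{1-n}\mathbf 1_U\,\nu$.
The sums in \eqref{eq:outer} and the matrix $S$ are integrable on $B_1$, so both identities may be tested with Lipschitz functions vanishing on $\partial B_1$.

\medskip\noindent
\emph{Step 1: the energy drop controls the radial energy.}
Test \eqref{eq:inner} with the field $\eta(x)x$, whose derivative is $\eta I-|x|^{2-n}\mathbf 1_U\,\nu\otimes\nu$.
Since $(n-2)\eta-|x|^{2-n}\mathbf 1_U=2^{n-2}\mathbf 1_{B_{1/2}}-1$, we get
\[
2\int_U|x|^{2-n}\,\nu\cdot S\nu=\int_{B_1}\tr S-2^{n-2}\int_{B_{1/2}}\tr S.
\]
Here $\tr S=|D^2u|^2-|\Delta u|^2$ and $\nu\cdot S\nu\geq\sum_\ell|H^\ell\nu|^2-|\Delta u||D^2u|$.
Hence
\begin{equation}\label{eq:drop}
2\cR\leq\cD(1)-\cD(1/2)+2^n\delta\,\cD(1).
\end{equation}

\medskip\noindent
\emph{Step 2: the radial energy controls the interior energy.}
Choose $P$ as in (F3) for the map $G$.
Let $\Phi:E\to E$ be the field of Lemma~\ref{lem:field} for the set of values of $P$, and write $L:=L_Q$.
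As $\Phi$ is $L$-Lipschitz and vanishes at each of these values,
\begin{equation}\label{eq:poincare}
\int_{B_1}\sum_\ell|\Phi(G^\ell)|^2\leq L^2\int_{B_1}\cG(G,P)^2\leq CL^2\,\cD(1).
\end{equation}

The trace-free part $A^\ell_{ij}:=H^\ell_{ij}-\frac1n\delta_{ij}\Delta u^\ell$ satisfies \eqref{eq:aperture}.
Indeed, the eigenvalues of a real symmetric trace-free $n\times n$ matrix $M$ obey
\[
\mu_i^2=\Bigl(\sum_{j\neq i}\mu_j\Bigr)^2\leq(n-1)\bigl(|M|^2-\mu_i^2\bigr).
\]
Thus $|Mv|^2\leq\frac{n-1}n|M|^2|v|^2$, and we sum this over the $k$ components of $A^\ell$.
Both $H^\ell$ and $N^\ell$ differ from $A^\ell$ by at most $C|\Delta u^\ell|$, and $|\Delta u^\ell|\leq C|H^\ell|$.
So \eqref{eq:coercive} gives
\[
\sum_\ell\bigl(D\Phi(G^\ell)H^\ell\bigr):N^\ell
\geq\sum_\ell\bigl(|H^\ell|^2-CL|\Delta u^\ell||H^\ell|\bigr)
\geq(1-CL\delta)|D^2u|^2.
\]
Testing \eqref{eq:outer} with $\eta$, we find
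\[
(1-CL\delta)\int_{B_1}\eta\,|D^2u|^2\leq\int_U|x|^{1-n}\sum_\ell\Phi(G^\ell)\cdot N^\ell\nu.
\]
Since $|N^\ell\nu|\leq|H^\ell\nu|+|\Delta u^\ell|$, the Cauchy--Schwarz inequality and \eqref{eq:poincare} yield
\begin{equation}\label{eq:caccioppoli}
\cD(1/2)\leq CL\sqrt{\cD(1)\,\cR}+CL\delta\,\cD(1).
\end{equation}

\medskip\noindent
\emph{Step 3: filling the hole.}
By \eqref{eq:caccioppoli} and Young's inequality, there is $K=C(n)L^2\geq1$ such that
$\cD(1/2)\leq\frac14\cD(1)+K\bigl(2\cR+\delta\cD(1)\bigr)$.
Inserting \eqref{eq:drop} gives
\[
(K+1)\,\cD(1/2)\leq\bigl(K+\tfrac14+2^{n+1}K\delta\bigr)\cD(1).
\]
Define $\delta_*$ and $\alpha\in(0,1/2)$ by
\[
\delta_*:=\frac1{2^{n+3}K},\qquad 2^{-2\alpha}:=\frac{K+1/2}{K+1}.
\]
Then $\alpha\geq1/(4K+4)$, so the stated lower bounds follow from \eqref{eq:L}.
With $\delta=\delta_*$ we have proved that $\cD(1/2)\leq2^{-2\alpha}\cD(1)$.
The hypothesis is invariant under translation and dilation, so iteration gives
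\begin{equation}\label{eq:decay}
\int_{B_r(x)}|DG|^2\leq\Bigl(\frac{2r}{r_0}\Bigr)^{n-2+2\alpha}\int_{B_1}|D^2u|^2
\qquad\text{whenever }0<r\leq r_0\leq1-|x|.
\end{equation}

\medskip\noindent
\emph{Step 4: differentiability and the estimates.}
By \eqref{eq:decay} and (F4), $G$ has a locally $\alpha$-H\"older representative that satisfies the first bound in \eqref{eq:main}.
In particular $G$ is locally bounded.
Since $|D(j_1u)|^2=|G|^2+|DG|^2$, (F4) applies to $j_1u$ as well.
Let $w$ be its continuous representative; the two projections of $w$ are continuous representatives of $u$ and $G$.

To check \eqref{eq:taylor}, fix $x_0$ and write $w(x_0)=\sum_\ell\llbracket(a^\ell,p^\ell)\rrbracket$.
Label the sheets $(u^\ell,G^\ell)$ of $w$ measurably by an optimal matching with $w(x_0)$, and set
\[
\psi(x):=\Bigl(\sum_\ell|u^\ell(x)-a^\ell-p^\ell(x-x_0)|^2\Bigr)^{1/2}.
\]
For $x,y$ in a small ball about $x_0$, an optimal matching of $w(x)$ with $w(y)$ can only pair sheets that have the same $(a^\ell,p^\ell)$, by continuity of $w$.
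Hence $|\psi(x)-\psi(y)|\leq\cG(w(x),w(y))+|G(x_0)||x-y|$.
By (F2), $\psi$ is a continuous $W^{1,2}$ function on this ball, and
\[
|D\psi(x)|\leq\Bigl(\sum_\ell|G^\ell(x)-p^\ell|^2\Bigr)^{1/2}\leq\cG(w(x),w(x_0))\qquad\text{for a.e. }x.
\]
The Lipschitz constant of $\psi$ on $B_r(x_0)$ therefore tends to zero with $r$.
As $\psi(x_0)=0$, this proves \eqref{eq:taylor}, and $u\in C^{1,\alpha}_{\mathrm{loc}}(B_1)$.

Finally, bound the suprema of $|G|$ and $|u|$ on $B_{1/2}$ by mean plus oscillation.
Since $\bigl|D|u|\bigr|\leq|G|$, we get
\[
\sup_{B_{1/2}}|G|\leq C\|G\|_{L^2(B_1)}+[G]_{C^{0,\alpha}(B_{1/2})},
\qquad
\sup_{B_{1/2}}|u|\leq C\|u\|_{L^2(B_1)}+\sup_{B_{1/2}}|G|.
\]
The second bound in \eqref{eq:main} now follows from the first.
\end{proof}

\section{Applications to stationary maps}

Theorem~\ref{thm:main} can replace \cite[Theorem~3]{Luc26b} throughout that paper, including in the application to sheeting of stable minimal immersions.
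We record the effective form that it gives to \cite[Corollaries~4 and~6]{Luc26b}.
The two pointwise facts quoted in the proof serve only to check the hypothesis of the theorem and were not used above.

\begin{corollary}[Stationary $W^{2,2}$ maps]
Let $\delta_*$ and $\alpha$ be as in Theorem~\ref{thm:main}, and let $u\in W^{2,2}(B_1,\AQ(\R^k))$.
Suppose either that $u$ is Dirichlet-stationary, or that $u$ is locally Lipschitz with stationary graph varifold and $\|Du\|_{L^\infty}^2\leq\delta_*$.
Then $u\in C^{1,\alpha}_{\mathrm{loc}}(B_1)$ and \eqref{eq:main} holds.
\end{corollary}

\begin{proof}
In the first case $|\Delta u|=0$ a.e.\ \cite[Lemma~3.10]{Luc26a}.
In the second, the minimal surface system gives $|\Delta u|\leq\|Du\|_{L^\infty}^2|D^2u|$ a.e.\ \cite[Lemma~5]{Luc26b}.
\end{proof}

We have not tried to optimize the exponent.
For $n=2$ or $Q=2$, the sharp exponents for stationary maps are those of \cite{Sta26}.

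\end{document}
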